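\documentclass[11pt,a4paper]{article}
\usepackage[left=2.5cm, right=2.5cm, top=1in, bottom=1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\qed}{\rule{1.5mm}{2mm}\vspace{0.1in}}
\newenvironment{proof}{\par\noindent{\bf Proof:}}{\hfill\qed}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Optimal Guarantees in Investment Networks:\\ The Collateral of One Investor Suffices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Investors in a network of firms may all stay out because each fears that the others will. Collateral removes such equilibria. It is never paid in equilibrium, but it must be set aside in advance, and under bilateral contracts the amount grows with the market and is NP-hard to minimize. We ask how much capital is needed when any finite mechanism may be used, provided that the capital covers the promised payments at every action profile.

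We give the exact answer for every supermodular game with binary actions, including networks of any topology whose investments are decided separately. The optimal capital is the \emph{largest single collateral} of a best divide-and-conquer scheme, instead of the sum of its collaterals. It never exceeds one investor's stake, and a greedy algorithm computes it. It is approached by a mechanism that offers private random interest rates, uses no communication, and has full investment as its only equilibrium, pure or mixed. With twice the capital, the mechanism also tolerates inverse-polynomial errors in the investors' choices. A second mechanism makes only non-negative payments and handles firms with many investments, using the capital of one portfolio. Privacy is essential: with public offers, a market of small investors needs almost the whole cost of its largest enterprise.
\end{abstract}

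\section{Introduction}
A profitable enterprise can go unfunded merely because its investors doubt one another. When the investors are firms that raise money themselves, one such failure removes an investor from other enterprises, and the doubt becomes systemic. The classical cure is a guarantee. If losses are covered, nobody has a reason to stay out, and the guarantee is never called. But a promise is believed only if the money exists. The real cost of a guarantee is therefore the capital that must stand behind it in the very outcomes it is meant to prevent. This paper determines how small that capital can be.

Babaioff, Kolumbus and Winter \cite{BKW} studied this cost for bilateral collateral contracts in investment networks. Their optimal schemes divide and conquer: the investments are ordered, and each is insured against the loss it would suffer if only its predecessors were made. The cost is the sum of these collaterals. They showed that minimizing it is NP-hard, that cycles can inflate it by an unbounded factor, and that some cyclic networks admit no solution. They concluded that cyclic markets may need an outside coordinator. It remains to ask what resources such a coordinator needs.

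We model the coordinator as a \emph{fund}. It may send private offers, receive messages, and make transfers that depend on who has invested. It may not charge anyone for staying out. Its \emph{capital} is the largest total it ever has to pay, on or off the equilibrium path. Investors decide simultaneously, and we require that all of them invest in every equilibrium, mixed equilibria included. Section~\ref{sec:model} has the definitions.

Our main result, Theorem~\ref{thm:main} in Section~\ref{sec:char}, is that the optimal capital is obtained from divide and conquer by \emph{replacing the sum with a maximum}. A fund that can protect one investor can coordinate all of them, and no finite mechanism needs less. The theorem holds for all binary-action supermodular games in which full investment is an equilibrium. It makes no assumption of risk dominance or of a potential.

Section~\ref{sec:chain} presents the mechanism. The investors are placed in a line. Each is offered a small random interest rate, which is shown to her and to those after her. If some investor refuses, only the one just before the first refusal is repaid. This rule destroys every bad pure equilibrium, and the hidden rates destroy the mixed ones. Repaying two investors instead of one makes the conclusion robust to small errors (Theorem~\ref{thm:robust}). We then show that the usual tools cannot give such results. With public offers, an enterprise of cost $Z$ and interest parameter $\alpha$, whose stakes are at most $x$, needs capital $Z-\sqrt{(1+\alpha)xZ}$ (Theorem~\ref{thm:public}). With private offers and no messages, dominance solvability can require capital linear in the number of investors (Proposition~\ref{prop:dominance}).

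Section~\ref{sec:networks} returns to networks. When investments are decided separately, the optimal capital of any network, cyclic or not, is computable in polynomial time. When a firm decides all its investments jointly, the capital of one portfolio suffices, even if the fund only pays and the investors keep all their profits. For a sense of scale, take $1{,}000$ enterprises with $Z=10{,}000$ and $\alpha=3$, each with its own $20{,}000$ investors of unit stake. Bilateral collaterals need at least $9{,}999{,}000$. Any mechanism with public offers needs at least $9{,}800$. Private offers need $1.01$.

These gains come from a richer instrument, so they do not conflict with the hardness results of \cite{BKW}. We note two limits. The mechanisms that approach the exact optimum rely on exponentially fine incentives, although the one with twice the capital does not. For jointly decided portfolios we prove an upper bound, and the exact optimum remains open.

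\vspace{3pt}
\noindent
\textbf{Discussion of the literature:}
The network model is that of \cite{BKW}. Divide-and-conquer contracts are due to Segal \cite{Segal} and Winter \cite{Winter}, and were applied to raising capital by Halac, Kremer and Winter \cite{HKW}. Jackson and Pernoud \cite{JP} study a related ordering problem for bailouts and prove it strongly NP-hard. In these works the designer bears a cost that is summed over the agents.

That insurance can select an equilibrium without ever being paid is an old idea. It appears in Dybvig and Spatt \cite{DS}, in the deposit insurance of Diamond and Dybvig \cite{DD}, and in the $k$-implementation of Monderer and Tennenholtz \cite{MT}. These schemes may owe many agents at once off the equilibrium path. That liability is the quantity we minimize.

The closest work on private offers is by Halac, Lipnowski and Rappoport \cite{HLR}, who lower the cost of unique implementation by hiding each agent's rank, and by Morris, Oyama and Takahashi \cite{MOT}, who characterize what information design can implement in binary-action supermodular games. We owe to them the idea of combining an order of the agents with private random signals. Their constructions work by iterated dominance, a route that Proposition~\ref{prop:dominance} closes for our problem. In global games, S\'akovics and Steiner \cite{SS} determine whom to subsidize, and Shen and Zou \cite{SZ} make guarantees cheap by attracting only marginal investors. Our constraint is stricter than a bound on equilibrium cost, since it applies to every state and every action profile. D\"utting, Li, Talgam-Cohen and Wu \cite{DLTW} compare public and private information in team contracts, at the principal's best equilibrium.

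Private payoff perturbations go back to Harsanyi \cite{Harsanyi}, who used them to justify mixed equilibria, whereas we use them to eliminate such equilibria. The small reward for a report in Section~\ref{sec:portfolios} is in the spirit of Abreu and Matsushima \cite{AM}. The greedy rule of Lemma~\ref{lem:bottleneck} is a standard bottleneck argument, as in Lawler \cite{Lawler}. We are not aware of an earlier characterization of the capital needed for unique implementation, or of a general bound on it that is independent of the number of agents.

\section{Model}\label{sec:model}
\subsection{The Investment Game}
We first recall the networks of \cite{BKW}. We write $y^+=\max(y,0)$ and $[m]=\{1,\dots,m\}$. An edge $e=(k,i)$ is an opportunity for firm $i$ to put a \emph{stake} $x_e>0$ into the enterprise of firm $k$. That enterprise has cost $Z_k\ge0$ and interest parameter $\alpha_k>0$.

Suppose that a set $S$ of edges is taken. Defaults are found by repeatedly marking any firm $k$ that receives less than $Z_k$ from unmarked firms. Let $s_k$ be the amount that $k$ finally receives from unmarked, or \emph{solvent}, firms. The gain on an edge $e=(k,i)\in S$ is
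\[
g_e(S)=\begin{cases} x_e(1+\alpha_k)(1-Z_k/s_k)^+-x_e & \text{if $i$ is solvent,}\\ -x_e & \text{if $i$ is in default.}\end{cases}
\]
An edge that is not taken yields $0$. Every enterprise is profitable when fully funded: $(1+\alpha_k)(X_k-Z_k)\ge X_k$, where $X_k$ is its total stake. Enlarging $S$ can only enlarge the set of solvent firms and raise the gains \cite[Proposition 1]{BKW}.

A collateral $c_e$ compensates a solvent investor for her loss on $e$, up to the amount $c_e$. A matrix of collaterals is \emph{viable} if, with ties broken toward investing, taking all edges is the only equilibrium.

Most of our arguments use only the following features.

\begin{definition}\textbf{(monotone investment game)}:
There is a set $N=[m]$ of investors with stakes $x_i>0$. Each either invests or refuses. If $S$ is the set of those who invest, then $i\in S$ gains $g_i(S)$, and $i\notin S$ gains $0$. The function $g_i$ is non-decreasing in $S$, and $g_i(S)\ge -x_i$ and $g_i(N)\ge0$. We put $X=\sum_i x_i$.
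\end{definition}

Any binary-action supermodular game in which the top profile is an equilibrium has this form, once each player's payoff from her lower action is subtracted. A network has this form under \emph{separate decisions}, meaning that each edge is its own player. This is the case when every firm has at most one opportunity. It is also the case when each investment is delegated to an agent who sees only the offer for that investment and is rewarded by its result. Joint decisions are treated in Section~\ref{sec:portfolios}.

\subsection{The Mechanism-Design Problem}
\begin{definition}\textbf{(mechanism)}:
The participants of a mechanism are the investors and finitely many \emph{outsiders}, who have nothing to invest. A state $\omega$ is drawn from a known distribution with finite support, and each participant sees a signal, which is a function of $\omega$. Then, simultaneously, each participant sends a message from a finite set and each investor decides whether to invest. In addition to her gain, participant $i$ receives a transfer $\tau_i$ that depends on $\omega$, the messages, and $S$. Participation is voluntary: $\tau_i\ge0$ whenever $i\notin S$.
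\end{definition}

\begin{definition}\textbf{(capital and viability)}:
The \emph{capital} of a mechanism is the maximum of $\sum_i\tau_i^+$ over all states, messages and sets $S$. The mechanism is \emph{viable} if $S=N$ with probability one in every Bayes--Nash equilibrium, pure or mixed. The \emph{optimal capital} is the infimum of the capital over viable mechanisms.
\end{definition}

Money collected from some investors is thus not used to pay others. We assume no tie-breaking rule for mechanisms. Equilibria always exist, since the induced game is finite.

A mechanism is \emph{silent} if it has no outsiders and no messages. It is \emph{public} if all participants see the same signal, and \emph{collateral-only} if all transfers are non-negative. A collateral matrix has all three properties, and its capital is at most the sum of its entries.

\section{Characterization}\label{sec:char}
\subsection{The Bottleneck Value}
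For $i\notin S$, let $\ell_i(S)=(-g_i(S\cup\{i\}))^+$ be the loss of $i$ from joining $S$. It is non-increasing in $S$. A divide-and-conquer scheme with order $\sigma$ gives investor $\sigma_j$ the collateral $\ell_{\sigma_j}(\{\sigma_1,\dots,\sigma_{j-1}\})$.

\begin{definition}\textbf{(bottleneck value)}:
$\displaystyle\beta=\min_\sigma\max_{j\in[m]}\ \ell_{\sigma_j}(\{\sigma_1,\dots,\sigma_{j-1}\})$.
\end{definition}

Clearly $\beta\le\max_i x_i$.

\begin{lemma}\label{lem:bottleneck}\textbf{(greedy order)}:
We have $\beta=\max_{S\ne N}\min_{i\notin S}\ell_i(S)$. An optimal order is obtained by repeatedly appending an investor whose loss from joining those already listed is smallest.
\end{lemma}
\begin{proof}
Fix an order and a set $S\neq N$, and let $i$ be the first investor in the order who is outside $S$. All her predecessors lie in $S$, so her collateral is at least $\ell_i(S)$. Hence $\beta$ is at least the stated maximum. Conversely, each collateral of the greedy order equals $\min_{i\notin S}\ell_i(S)$ for some prefix $S\ne N$.
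\end{proof}

\subsection{The Optimal Capital}
\begin{theorem}\label{thm:main}\textbf{(optimal capital)}:
The optimal capital of every monotone investment game is $\beta$. More precisely, for every $\eps>0$:
\begin{enumerate}
\item Every viable mechanism has capital at least $\beta$.
\item There is a viable silent mechanism with capital at most $\beta+\eps$.
\item There is a viable collateral-only mechanism, with one outsider, whose capital is at most $\beta+\eps$.
\end{enumerate}
Both mechanisms have a unique equilibrium, in which the fund pays at most $\eps$. They are constructed from $\mathcal O(m^2)$ evaluations of the gains. Their signals and messages have polynomial length, and their transfers are computable in polynomial time.
\end{theorem}

Part 2 is proved in Section~\ref{sec:chain}. Part 3 is a special case of Theorem~\ref{thm:portfolios}. The claims about computation follow from Lemma~\ref{lem:bottleneck} and the explicit formulas given there.

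\vspace{3pt}
\begin{proof} \emph{(Part 1):}
Consider a mechanism with capital $B<\beta$. By Lemma~\ref{lem:bottleneck} there is a set $S\ne N$ with $\ell_i(S)\ge\beta>0$ for all $i\notin S$. Forbid the investors outside $S$ to invest, and take an equilibrium of the resulting finite game. By voluntary participation, each investor $i\notin S$ has non-negative expected payoff given any signal.

Suppose that she deviates and invests, with any message. The others who invest form a subset of $S$, so she gains at most $-\beta$, and she receives at most $B$. The deviation is unprofitable. We have therefore found an equilibrium of the unrestricted game in which she refuses.
\end{proof}

\section{Private Offers}\label{sec:chain}
Throughout this section the investors are numbered in an optimal order, so that $g_i([i])\ge-\beta$ for every $i$.

\subsection{The Chain Mechanism}
The fund takes over each investor's return and gives her a note instead. The note either repays her stake with interest or pays nothing. The parameters are a number $d\ge1$ of protected investors, a bound $\rho>0$ on the interest rate, and positive integers $K_1,\dots,K_m$. Put $R=\lceil m(1+1/\rho)\rceil$.

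\begin{itemize}
\item \emph{Offers.} The fund draws independent \emph{thresholds} $\theta_1,\dots,\theta_m$, where $\theta_i$ is uniform on
\[
\Theta_i=\Big\{1-\frac{i-1}{R}-\frac{z}{RK_i}\ :\ z\in[K_i]\Big\}.
\]
The signal of investor $i$ is $(\theta_1,\dots,\theta_i)$. Her interest rate is $1/\theta_i-1$.
\item \emph{Repayment.} Investor $i\in S$ is \emph{repaid} if nobody refuses, or if the first investor who refuses is one of $i+1,\dots,i+d$.
\item \emph{Transfers.} For $i\in S$, the transfer is chosen so that $g_i(S)+\tau_i$ equals $x_i(1/\theta_i-1)$ if $i$ is repaid, and $-x_i$ otherwise. For $i\notin S$ it is zero.
\end{itemize}

We always have $1>\theta_1>\dots>\theta_m\ge1-m/R$. Hence every interest rate lies in $(0,\rho]$, and nobody can lose more than her stake.

\begin{lemma}\label{lem:capital}\textbf{(capital of the chain)}:
The chain mechanism has capital at most $d\beta+\rho X$. It pays at most $\rho X$ when $S=N$. It makes a positive transfer to $i$ only if $[i]\subseteq S$.
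\end{lemma}
\begin{proof}
An investor who invests and is not repaid has $\tau_i=-x_i-g_i(S)\le0$. A repaid investor has $[i]\subseteq S$ and $\tau_i\le\rho x_i-g_i(S)$. If $S=N$, this is at most $\rho x_i$. If $S\ne N$, at most $d$ investors are repaid, and each of them has $g_i(S)\ge g_i([i])\ge-\beta$.
\end{proof}

\subsection{Uniqueness of Equilibrium}
Take $d=1$ for intuition. Investor $i$ is hurt by her successors only if $i+1$ invests and someone later refuses. Later investors have lower thresholds, so if $i+1$ is confident enough to invest for sure, all of them follow. The danger arises only when $i+1$ is nearly indifferent. This requires the probability that his predecessors invest to be nearly equal to $\theta_{i+1}$. Since his predecessors do not see $\theta_{i+1}$, such a coincidence is rare.

We carry out the argument for approximate equilibria. A \emph{$\zeta$-equilibrium} is a mixed profile in which every investor $i$, given any signal, uses only actions whose expected payoff is within $\zeta x_i$ of the best. The case $\zeta=0$ is Bayes--Nash equilibrium.

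\begin{lemma}\label{lem:chain}\textbf{(everyone follows)}:
Suppose that $\zeta\ge0$ and $\delta_1\ge\dots\ge\delta_m\ge0$ satisfy
\begin{align}
\delta_i+2\zeta&<\frac1{RK_i} &&\text{for all } i,\label{eq:A}\\
\delta_i&\ge\frac1{K_{i+1}\cdots K_{i+d}} &&\text{whenever } i+d<m.\label{eq:B}
\end{align}
Then in every $\zeta$-equilibrium of the chain mechanism all investors invest with probability one.
\end{lemma}
\begin{proof}
Fix a $\zeta$-equilibrium. For a signal $h=(\theta_1,\dots,\theta_i)$, let $p(h)$ be the probability that investor $i$ invests. Given $h$, the probability that all her predecessors invest is
\[
P(h)=\prod_{j<i}p(\theta_1,\dots,\theta_j).
\]
Note that $P(h)$ does not depend on $\theta_i$. Let $Q(h)$ be the probability, given $h$, that either no investor after $i$ refuses or the first of them to refuse is among $i+1,\dots,i+d$.

Given $h$, the actions of the earlier investors are independent of those of the later ones. So if $i$ invests, she is repaid with probability $P(h)Q(h)$, and her expected payoff is $x_i(P(h)Q(h)/\theta_i-1)$. Refusing yields $0$. As $0<\theta_i<1$, it follows that
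\begin{equation}\label{eq:br}
P(h)Q(h)>\theta_i+\zeta\ \Longrightarrow\ p(h)=1,\qquad\quad P(h)Q(h)<\theta_i-\zeta\ \Longrightarrow\ p(h)=0.
\end{equation}

Call $h$ \emph{safe} if $\theta_i<P(h)-\delta_i-\zeta$, \emph{hopeless} if $\theta_i>P(h)+\zeta$, and \emph{pivotal} otherwise. By \eqref{eq:br}, an investor with a hopeless signal refuses. Once $\theta_1,\dots,\theta_{i-1}$ are fixed, the pivotal values of $\theta_i$ lie in a fixed interval of length $\delta_i+2\zeta$. By \eqref{eq:A}, this interval contains at most one point of $\Theta_i$. Hence
\begin{equation}\label{eq:pivotal}
\Pr[\text{the signal of $i$ is pivotal}\mid\theta_1,\dots,\theta_{i-1}]\le 1/K_i .
\end{equation}

We prove two statements about every signal $h$ of investor $i$, by induction from $i=m$ down to $i=1$.
\begin{enumerate}
\item[(a)] $Q(h)\ge1-\delta_i$.
\item[(b)] If $h$ is safe, then given $h$, the investors $i,\dots,m$ all invest with probability one.
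\end{enumerate}

For (a), if $i+d\ge m$ then $Q(h)=1$. Otherwise $1-Q(h)$ is the probability that $i+1,\dots,i+d$ all invest and some later investor refuses. In that event, almost surely, none of these $d$ investors has a hopeless signal, because they invest. None has a safe signal either, by (b) for later investors. So all $d$ signals are pivotal. Applying \eqref{eq:pivotal} successively, and then \eqref{eq:B}, bounds the probability by $\delta_i$.

For (b), let $h$ be safe. By (a), $P(h)Q(h)\ge P(h)-\delta_i>\theta_i+\zeta$, so $p(h)=1$. If $i<m$, every extension $h'=(h,\theta_{i+1})$ then has $P(h')=P(h)$. Since $\theta_{i+1}<\theta_i$ and $\delta_{i+1}\le\delta_i$, the signal $h'$ is safe, and (b) for $i+1$ completes the step.

Finally, every signal $h$ of investor $1$ has $P(h)=1$ and $\theta_1\le1-1/(RK_1)<1-\delta_1-\zeta$, by \eqref{eq:A}. So it is safe, and (b) proves the lemma.
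\end{proof}

\begin{proof} \emph{(Theorem~\ref{thm:main}, Part 2):}
Take $d=1$, $\rho=\eps/X$, $\zeta=0$, $K_i=(2R)^i$ and $\delta_i=(2R)^{-(i+1)}$. Then $\delta_i=1/(2RK_i)$, which gives \eqref{eq:A}, and $\delta_i=1/K_{i+1}$ for $i<m$, which gives \eqref{eq:B}. Lemma~\ref{lem:chain} shows that full investment is the unique equilibrium, and Lemma~\ref{lem:capital} bounds the payments. A signal has $\mathcal O(m^2\log R)$ bits.
\end{proof}

In equilibrium the investors receive interest of at most $\eps$ in total, and the fund keeps the rest of their gains. A firm that runs the mechanism itself thus raises its money on essentially the same terms as if there were no coordination problem.

For $d=1$ the grids must become exponentially finer along the line, because an investor's doubt about her successors widens her own pivotal interval. For $d\ge2$ an investor is hurt only by two or more coincidences, and this accumulation stops.

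\begin{theorem}\label{thm:robust}\textbf{(robust guarantees)}:
Let $d\ge2$ and $0<\rho\le1$, and put $K=\lceil(4R)^{1/(d-1)}\rceil$ and $\zeta=1/(4RK)$. The chain mechanism with all $K_i=K$ has capital at most $d\beta+\rho X$, and all investors invest in each of its $\zeta$-equilibria. In particular, capital $2\beta+\rho X$ suffices with $\mathcal O(m/\rho)$ possible rates per investor and $\zeta=\Omega(\rho^2/m^2)$.
\end{theorem}
\begin{proof}
Take $\delta_i=\zeta$ for all $i$. Then \eqref{eq:A} reads $3/(4RK)<1/(RK)$, and \eqref{eq:B} follows from $K^{d-1}\ge4R$. Apply Lemmas~\ref{lem:capital} and~\ref{lem:chain}.
\end{proof}

\subsection{Public Offers and Dominance Solvability}
Collateral matrices are public, and viable ones lead to dominance-solvable games \cite[Proposition 2]{BKW}. The chain mechanism gives up both properties. The next two results show that a silent mechanism must give up both if its capital is to be independent of the size of the market. The first applies to mechanisms with messages and outsiders as well.

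\begin{theorem}\label{thm:public}\textbf{(public offers)}:
Consider a network with separate decisions, and an enterprise in it with cost $Z$, interest parameter $\alpha$, and stakes at most $x$. Every viable public mechanism has capital at least $Z-\sqrt{(1+\alpha)xZ}$.
\end{theorem}
\begin{proof}
Let $B$ be the capital. Put $a=\frac12\sqrt{(1+\alpha)xZ}$ and $\mu=Z-a$. We may assume $Z>2a$, so that $a,\mu>0$. Condition on one value of the public signal. Equilibria for different values can be chosen independently, so every equilibrium of the conditional game has full investment.

Let $I$ be the set of edges of the enterprise, and let $s=\sum_{e\in I\cap S}x_e$. Add a fictitious player who chooses, simultaneously with the others, whether to impose a tax on every member of $I$ who invests. The tax is so large that, if it is certain, investing is strictly worse than refusing. The new player earns $s-\mu$ if he imposes it, and $0$ otherwise. Take a Nash equilibrium of this finite game.

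If $\E s<\mu$, he never taxes. The others are then playing an equilibrium of the mechanism, so $s\ge Z>\mu$ surely, a contradiction. If $\E s>\mu$, he always taxes, so $s=0$, again a contradiction. Thus $\E s=\mu$.

Each member of $I$ can secure a non-negative payoff by refusing. The tax is non-negative, their transfers total at most $B$, and their gains total at most $(1+\alpha)(s-Z)^+-s$. Therefore
\[
B\ \ge\ \mu-(1+\alpha)\,\E(s-Z)^+ .
\]
The investors randomize independently, so $\mathrm{Var}(s)\le x\mu\le xZ$. The inequality $(y-a)^+\le y^2/(4a)$ with $y=s-\mu$ gives $(1+\alpha)\E(s-Z)^+\le(1+\alpha)xZ/(4a)=a$. Hence $B\ge Z-2a$.
\end{proof}

\begin{proposition}\label{prop:dominance}\textbf{(dominance solvability)}:
Let $\gamma\ge0$ and $m>2\gamma+2$. Consider $m$ investors of unit stake with $g_i(N)=\gamma$ and $g_i(S)=-1$ for $S\neq N$, so that $\beta=1$. Suppose that in a silent mechanism, iterated elimination of strictly dominated actions leaves only investing, for every investor and every signal. Then its capital is at least $m/(4\gamma+6)$.
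\end{proposition}

This game is a single enterprise with $Z=m-1$ and $1+\alpha=m(1+\gamma)$. The proof is in Appendix~\ref{app}. The idea is that each investor may fear that just a few of the later ones will refuse, in which case the fund cannot tell whom to protect.

\section{Investment Networks}\label{sec:networks}
\subsection{Separate Decisions}
Our mechanisms may pay an investor whose own firm is in default, which the collaterals of \cite{BKW} never do. The next theorem gives the optimal capital both with and without this ability. Let $x_{\max}$ be the largest stake.

\begin{theorem}\label{thm:networks}\textbf{(optimal capital in networks)}:
Consider any network with separate decisions.
\begin{enumerate}
\item The optimal capital is $\beta\le x_{\max}$, even if no viable collateral matrix exists.
\item Suppose that the fund may not pay an investor whose firm is in default. Then a viable mechanism exists if and only if a viable collateral matrix exists, and the optimal capital is
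\[
\min_{\mathbf c\ \mathrm{viable}}\ \max_e\ c_e .
\]
\item Every viable collateral matrix has $\sum_ec_e\ge\sum_k(Z_k-x_{\max})$, where $k$ ranges over the enterprises.
\end{enumerate}
The values in Parts 1 and 2 are computable in polynomial time.
\end{theorem}
\begin{proof}
Part 1 is Theorem~\ref{thm:main}. For Part 2, let $\ell^\circ_e(S)=\infty$ if the firm investing on $e$ is in default at $S\cup\{e\}$, and let $\ell^\circ_e(S)=\ell_e(S)$ otherwise. These functions are non-increasing in $S$, which is all that Lemma~\ref{lem:bottleneck} uses. Let $\beta^\circ\in[0,\infty]$ be their bottleneck value.

By \cite[Propositions 1 and 2]{BKW} and their proofs, a matrix is viable exactly when the edges can be ordered so that each is worth taking once its predecessors are taken. This says that $c_e\ge\ell^\circ_e(S)$, where $S$ is the set of predecessors of $e$. So a viable matrix exists exactly when $\beta^\circ<\infty$, and then $\beta^\circ$ is the displayed minimum.

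If $\beta^\circ<\infty$, run the chain mechanism along an order that attains it. By Lemma~\ref{lem:capital}, an investor is paid only if she and all her predecessors invest, and then her firm is solvent. So capital $\beta^\circ+\eps$ suffices.

For a capital $B<\beta^\circ$, repeat the proof of Theorem~\ref{thm:main}, Part 1, with a set $S$ such that $\ell^\circ_e(S)>B$ for all $e\notin S$. If a deviator's firm is in default, her payoff is at most $-x_e$. If it is solvent, then it is also solvent at $S\cup\{e\}$, and her payoff is at most $B-\ell_e(S)<0$. So the mechanism is not viable.

For Part 3, take an order as above. The edges that bring the amount committed to $k$ to at most $Z_k$ earn no return at their turn, so they need full collateral. Since $X_k>Z_k$, their stakes add up to more than $Z_k-x_{\max}$.

Finally, gains and defaults are computable in polynomial time, so Lemma~\ref{lem:bottleneck} yields $\beta$ and $\beta^\circ$.
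\end{proof}

\subsection{Portfolios and Pure Collateral}\label{sec:portfolios}
We now let each firm choose any subset of its opportunities, as in the original game of \cite{BKW}, and we forbid the fund to withhold any money.

Player $i\in[m]$ owns a non-empty set $E_i$ of investments. These sets partition a set $E$. If $C\subseteq E$ is taken, she gains $\sum_{e\in C\cap E_i}g_e(C)$. As before, $g_e$ is non-decreasing, $g_e\ge-x_e$, and $g_e(E)\ge0$. She \emph{accepts} if she takes all of $E_i$. Fix any order of the players, number them accordingly, and put
\[
E_{\le i}=E_1\cup\dots\cup E_i,\qquad \lambda_i=\sum_{e\in E_i}(-g_e(E_{\le i}))^+,\qquad L=\max_i\sum_{e\in E_i}x_e .
\]
Thus $\lambda_i\le L$, the size of the largest portfolio. If every $E_i$ is a singleton and the order is optimal, then $\max_i\lambda_i=\beta$.

The mechanism uses one outsider, the \emph{underwriter}. Each player receives a numbered offer. The underwriter, who sees none of the offers, vouches for all offers below a number of his choice. He earns more for a larger number and is penalized for refusals below it. The fund protects only the player whose offer is last within, or just beyond, that range. In equilibrium the underwriter's choice directs the protection to the first offers that are in doubt.

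\begin{theorem}\label{thm:portfolios}\textbf{(one portfolio suffices)}:
For every $\eps>0$ there is a collateral-only mechanism with one outsider and capital at most $\max_i\lambda_i+\eps$ that has a unique equilibrium. In it every investment is made, and the fund pays at most $\eps$. Player $i$ is paid only if all of $E_{\le i}$ is taken.
\end{theorem}
\begin{proof}
Put
\[
\eta=\frac{\eps}{2m},\qquad \delta=\frac{\eta}{4(\eta+L)},\qquad K=\lceil2/\delta\rceil,\qquad T=(K+1)^m .
\]

\emph{The mechanism.} Draw $z_1,\dots,z_m$ independently and uniformly from $[K]$. The signal of player $i$ is her \emph{offer}
\[
r_i=\sum_{j\le i}z_j(K+1)^{m-j}.
\]
Then $1\le r_1<\dots<r_m<T$. The base-$(K+1)$ digits of $r_i$ determine $i$ and $z_1,\dots,z_i$, so each possible offer of player $i$ has probability $K^{-i}$.

The underwriter has no signal and reports a number $b\in[T]$. The \emph{covered} player is the last $i$ with $r_i\le b+1$, if there is one. If $C=E$, every player receives $\eta$. If $C\ne E$, the covered player $i$ receives $\lambda_i+\eta$ provided that $E_{\le i}\subseteq C$, and no other player is paid. The underwriter's score is
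\[
W=\delta\sum_{s=1}^{b-1}\Big(1-\frac sT\Big)-\sum_{i\text{ does not accept}}K^i\,(b-r_i)^+ .
\]
Since $|W|\le\overline W:=T(1+mK^m)$, we may pay him $\frac\eps4(1+W/\overline W)\in[0,\eps/2]$. The claims about payments are now immediate. It remains to analyze the equilibria, so fix one.

\emph{The underwriter's report.} Let $f_r$ be the probability that the holder of offer $r$ does not accept, given that she receives it. Put $f_r=0$ if $r$ is not a possible offer. The expected penalty at report $b$ is $\sum_rf_r(b-r)^+$. Raising the report from $s$ to $s+1$ therefore changes the expected score by
\[
\Delta_s=\delta\Big(1-\frac sT\Big)-\sum_{r\le s}f_r ,
\]
which is strictly decreasing in $s$. Let $b^*$ be the largest optimal report. The only other report that can be optimal is $b^*-1$. We have $\Delta_{b^*-1}\ge0$ if $b^*>1$, and $\Delta_{b^*}<0$ if $b^*<T$. Consequently,
\begin{equation}\label{eq:under}
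\sum_{r<b^*}f_r\le\delta,\qquad\text{and}\qquad \sum_{r\le b^*}f_r>0\ \text{ if }b^*<T .
\end{equation}

\emph{Every offer $r\le b^*$ is accepted.} Suppose that player $i$ holds such an offer, and let $A\subsetneq E_i$. For fixed actions of the others, let $D$ be her payoff from accepting minus her payoff from taking only $A$. Let $C$ be the set of investments made when she accepts. Taking $A$ earns no transfer, and accepting does not lower her gains on $A$. So
\[
D\ \ge\ \sum_{e\in E_i\setminus A}g_e(C)+\tau_i ,
\]
where $\tau_i$ is her transfer when she accepts. Thus $D\ge-L$ always. Moreover, $D\ge\eta$ if all other players accept, and also if she is covered and all her predecessors accept.

Condition on her offer, and consider two events.
\begin{itemize}
\item $G$: some other player with an offer below $b^*$ does not accept. By a union bound and \eqref{eq:under}, $\Pr[G]\le\delta$.
\item $F$: we have $i<m$, $r_{i+1}\le b^*+1$ and $r_m\ge b^*$. In this event the interval $[r_{i+1},r_m]$ contains $b^*$ or $b^*+1$. With $M=(K+1)^{m-i-1}$, that interval lies inside $[r_i+z_{i+1}M,\ r_i+(z_{i+1}+1)M)$. These $K$ blocks are disjoint, and $z_{i+1}$ is uniform given $r_i$. Hence $\Pr[F]\le2/K\le\delta$.
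\end{itemize}

Suppose that neither event occurs. Her predecessors have offers below $r\le b^*$, so they accept. If $i=m$ or $r_{i+1}>b^*+1$, she is covered under both reports $b^*-1$ and $b^*$. Otherwise $r_m<b^*$, and all other players accept. In either case $D\ge\eta$. It follows that
\[
\E D\ \ge\ \eta-2\delta(\eta+L)\ =\ \eta/2\ >\ 0 .
\]
So she strictly prefers accepting to every other action, and $f_r=0$.

By \eqref{eq:under} we must have $b^*=T$. Hence every offer is accepted. Then $\Delta_s>0$ for all $s<T$, and the underwriter reports $T$. An equilibrium exists, so this is the unique one.
\end{proof}

Theorem~\ref{thm:portfolios} proves Part 3 of Theorem~\ref{thm:main}. It also shows that capital $L+\eps$ suffices for every network in the original game of \cite{BKW}.

If the network has a viable collateral matrix, this can be done without ever paying a firm in default. List first the firms without an enterprise, and then the others in the order in which the process of \cite[Proposition 3]{BKW} removes them, skipping any firm that has no opportunities. Each firm's cost is then covered by the investments of its predecessors, so it is solvent whenever it is paid.

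\appendix
\section*{APPENDIX}
\section{Additional Proofs}\label{app}
\begin{proof} \emph{(Proposition~\ref{prop:dominance}):}
Let $B$ be the capital, and put $q=2(1+\gamma)/m<1$. A \emph{type} is an investor together with one of her signals. Order the types by the time at which refusing is eliminated for them, breaking ties arbitrarily.

For a given type, consider the conjecture that all earlier types invest, and that each later type invests independently with probability $1-q$. This conjecture uses only actions that survive at the time of her elimination step. Against it she strictly prefers investing to refusing. Refusing yields at least $0$, so investing has positive expected payoff. We multiply this inequality by the probability of the type and sum over all types.

In a given state, label the investors $1,\dots,m$ in the order of their types. For $0\le j\le m$, let $\nu_j$ be the distribution of $S$ when the investors $1,\dots,j$ invest and each of the others invests independently with probability $1-q$. The sum above shows that in some state
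\begin{equation}\label{eq:dom}
\sum_{j=1}^m\E_{S\sim\nu_j}\big[g_j(S)+\tau_j(S)\big]>0 .
\end{equation}
The gains contribute
\[
\sum_{j=1}^m\big((1+\gamma)(1-q)^{m-j}-1\big)\ \le\ \frac{1+\gamma}q-m\ =\ -\frac m2 .
\]
To bound the transfers, let $n(S)$ be the largest $j\ge0$ with $[j]\subseteq S$. Then $\nu_j(S)=(1-q)^{-j}\nu_0(S)$ if $j\le n(S)$, and $\nu_j(S)=0$ otherwise. Under $\nu_0$, we have $n(S)=n$ with probability $q(1-q)^n$ for $n<m$, and $n(S)=m$ with probability $(1-q)^m$. Hence the transfers contribute at most
\[
\sum_S\nu_0(S)(1-q)^{-n(S)}\sum_j\tau_j(S)^+\ \le\ B(mq+1)\ =\ B(2\gamma+3).
\]
Inequality \eqref{eq:dom} now gives $B>m/(4\gamma+6)$.
\end{proof}

\end{document}
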